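# Relaxation of contact Hamiltonian flows from positivity on a Reeb wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entov and Polterovich found trajectories of a contact Hamiltonian $H$ that start on one Legendrian and converge to another, under global assumptions on $H$ and its Reeb derivative. For a class of pairs containing all their examples, we replace these assumptions by positivity of $H$ on one compact $(n+1)$-dimensional set in the $(2n+1)$-dimensional phase space, and we obtain a sharp time bound. We also show, without convexity, that every equilibrium state is approached, and we remove the periodicity assumption from their theorem on the Ising model.

## 1. Introduction

Let $(\Sigma^{2n+1},\lambda)$ be a contact manifold with Reeb field $R$ and complete Reeb flow $R^s$. Let $H$ be an autonomous contact Hamiltonian with complete flow $\varphi^t$. Since $\frac{d}{dt}H=H\,dH(R)$, the sign of $H$ is constant along trajectories.

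Assume that $H$ vanishes on a Legendrian $\Lambda_1$, which is then invariant. Its *basin* is the set of $x$ with $\operatorname{dist}(\varphi^tx,\Lambda_1)\to0$ as $t\to+\infty$. The relaxation problem asks whether a second Legendrian $\Lambda_0$ meets the basin.

Legendrians are closed, except those in $J^1\mathbb R^n$. Jet spaces carry the form $dz-p\,dq$, their zero section is $O$, and $j^1f$ is the 1-jet graph of $f$.

### Known results

Entov and Polterovich [EP] call a disjoint pair $(\Lambda_0,\Lambda_1)$ *interlinked* if, for some $\mu$, every bounded complete autonomous Hamiltonian $F\ge c>0$ has a trajectory from $\Lambda_0$ to $\Lambda_1$ of duration at most $\mu/c$.

Their main theorem [EP, Theorem 2.6] assumes that $\Lambda_1$ lies in a hypersurface $M\subset\{H=0\}$ separating $\Sigma$ into $\Sigma_\pm$, that $H>0$ on $\Sigma_+$, and that for some $0<\kappa_1<\kappa_2$:

- (i) $dH(R)\le0$ on $\Sigma_+\cap\{H<\kappa_1\}$;
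- (ii) $dH(R)\le 0$ on $\Sigma_+\cap\{H\ge\kappa_2\}$, and $\Lambda_0\subset\{H\le\kappa_2\}$;
- (iii) $dH(R)<0$ near $\Lambda_1$;
- (iv) all points of $\Sigma_+$ near $\Lambda_1$ lie in the basin.

If the pair is robustly interlinked, then $\Lambda_0\cap\Sigma_+$ meets the basin. Related finite-time results appear in [EP2].

Jin, Yan and Zhao [JYZ] treat 1-jet graphs over a closed manifold when $-H$ is fibrewise strictly convex and superlinear. Given families of strict sub- or supersolutions, their Theorem 1.7 shows that $\Lambda_1\subset\overline{\bigcup_{t\ge0}\varphi^t\Lambda_0}$ and that $\Lambda_0$ meets the basin, with no attractor assumption. Their Theorem 1.9 is a variant for local attractors.

Allais and Arlove [AA] construct spectral selectors on orderable Legendrian isotopy classes and apply them to interlinking.

### New results

The *speed* of a Legendrian isotopy $A_t$, parametrized by $\iota_t$, is the function $\lambda(\partial_t\iota_t)$ on $A_t$.

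**Definition.** A disjoint pair $(\Lambda_0,\Lambda_1)$ is *strongly $\mu$-interlinked* if every Legendrian isotopy $A_t$, $0\le t\le\mu$, with $A_0=\Lambda_0$ and speed $>1$ meets $\Lambda_1$.

One may equivalently write "speed $\ge 1$": replace $A_t$ by $R^{\eta t}A_t$ with $\eta>0$ small. This is a time-dependent form of interlinking. Proposition 4.1 verifies it for all the examples in [EP] and for comparable pairs in any orderable class. Put
$$L_s=R^{-s}\Lambda_1,\qquad W[a,b]=\bigcup_{a\le s\le b}L_s .$$
We call $W=W[0,\mu]$ the *wall*. Let $\ell\in(0,\mu]$ be the length of the shortest Reeb chord from $\Lambda_0$ to $\Lambda_1$.

**Theorem A.** *Let $(\Lambda_0,\Lambda_1)$ be strongly $\mu$-interlinked, let $H|_{\Lambda_1}=0$, and suppose that*
$$m(s):=\min_{L_s}H>0\qquad\text{for }0<s\le\mu. \tag{W}$$
*Then for every $\varepsilon\in(0,\ell)$ there is a trajectory in $\{H>0\}$ from $\Lambda_0$ to $L_\varepsilon$ of duration at most*
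$$\int_\varepsilon^\mu\frac{ds}{m(s)} .$$
*In particular, if one such $L_\varepsilon$ lies in the basin, a trajectory from $\Lambda_0$ converges to $\Lambda_1$.*

No separating hypersurface, positivity on a domain, or condition on $dH$ is needed. Conditions (i) and (iii) imply (W), and (iv) then puts $L_\varepsilon$ in the basin for small $\varepsilon$. Section 4 shows that the time bound is attained, that (W) cannot be dropped at even one point, and that the basin hypothesis cannot be omitted.

I do not know whether every interlinked pair is strongly interlinked. For pairs that are only interlinked, Proposition 4.2 still removes (ii) and robustness from [EP, Theorem 2.6].

The mechanism behind Theorem A is that interlinking localizes to the wall.

**Theorem B.** *Let $(\Lambda_0,\Lambda_1)$ be strongly $\mu$-interlinked. Let $A_t$, $0\le t\le\mu$, be a Legendrian isotopy from $\Lambda_0$ whose speed is $>1$ on $A_t\cap W$ and arbitrary elsewhere. Then $A_t$ meets $\Lambda_1$ for some $t$.*

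Write $A\le B$ if there is a Legendrian isotopy of non-negative speed from $A$ to $B$. An isotopy class is *orderable* if $\le$ is antisymmetric on it. A *lower barrier* is either $\Lambda_1$ itself, or the initial member $B_0$ of a Legendrian isotopy $B_s$ with $B_1=\Lambda_1$ and $H>0$ on $B_s$ for $s<1$. *Upper barriers* are defined in the same way with $H<0$.

**Theorem C.** *Let $\Lambda_1$ be connected with orderable isotopy class, and let $H|_{\Lambda_1}=0$. Suppose $B^-\le\Lambda_0\le B^+$ for a lower barrier $B^-$ and an upper barrier $B^+$. Then*
$$\max_{y\in\Lambda_1}\operatorname{dist}(y,\varphi^t\Lambda_0)\to0\qquad(t\to+\infty).$$
*If moreover the flow fixes $\Lambda_1$ pointwise and $dH(R)<0$ on $\Lambda_1$, then a dense set of points of $\Lambda_1$ are limits of trajectories from $\Lambda_0$.*

This extends the first conclusion of [JYZ, Theorem 1.7] to non-convex Hamiltonians, non-graphical Legendrians and general contact manifolds. Their second conclusion is false without convexity (Example 4.5).

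Finally, [EP, Theorem 3.3] concerns the mean field Ising model in $J^1\mathbb R$. There the equilibrium $\Lambda_{b,\beta}$ is $O$, and the perturbed equilibrium $\Lambda_{a,\alpha}$ is the curve (6.2) below. That theorem assumes that $H$ is periodic in $q$, and [EP, Remark 3.4] asks whether this is needed. Put $\mathcal T_\delta=\{|p|\le\delta,\ -\delta\le z\le0\}$ and consider the condition
$$\inf_{q}\ \min_{z\in J}H(q,0,z)>0\quad\text{for every compact }J\subset(-\infty,0). \tag{U}$$

**Theorem D.** *Let $H$ be complete on $J^1\mathbb R$, vanish on $O$ and satisfy (U). Suppose that some $\mathcal T_\delta$ lies in the basin and that $dH$ is bounded on it. If $a<b$, or if $a\ge b$ and $\alpha>\beta$, then a trajectory from $\Lambda_{a,\alpha}$ converges to $O$. It lies in the component of $\{H>0\}$ containing $\{p=0,\ z<0\}$.*

The admissible Hamiltonians of [EP] satisfy these hypotheses, so Theorem D contains [EP, Theorem 3.3]. It also drops the negativity assumption made there for $a>b$. It applies, for instance, to every complete $H=-cz+F$ with $c>0$, $F=0$ on $\{|p|,|z|\le\delta\}$, and $\partial_zF\le c$ along $\{p=0,\ z<0\}$. The function $F$ need not be bounded. Some uniformity is necessary: simply deleting periodicity from [EP, Theorem 3.3] gives a false statement (Example 6.2).

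## 2. Preliminaries

All contactomorphisms preserve the coorientation. The speed does not depend on the parametrization, and an isotopy of speed zero is constant. Differentiating $\iota_t=g_t\circ(g_t^{-1}\iota_t)$ gives the following rule.

**(S)** If $A_t$ has speed $h_t$ and $g_t$ is generated by $K_t$, then the speed of $g_t^{-1}A_t$ at $x$ is a positive multiple of $(h_t-K_t)(g_tx)$. The factor is $1$ if $g_t$ preserves $\lambda$.

Write $A\ll B$ if there is an isotopy of positive speed from $A$ to $B$. We use four elementary facts.

**(O1)** The relation $\le$ is transitive and is preserved by contactomorphisms.

**(O2)** If $A_t$, $0\le t\le T$, has speed $\le H$, then $A_T\le\varphi^TA_0$. The same holds with both inequalities reversed. This follows from (S).

**(O3)** If $A_t$ avoids a Legendrian $B$, then $A_0\le B\iff A_T\le B$, and $B\le A_0\iff B\le A_T$. Indeed, isotopy extension gives a contactomorphism fixing $B$ and taking $A_0$ to $A_T$.

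**(O4)** If $A\ll B$, then $A'\le B'$ for all $A',B'$ sufficiently $C^\infty$-close to $A,B$. To see this, compose the positive isotopy with a slow path of contactomorphisms close to the identity.

We also use the following theorem [CN, CFP].

**(O5)** For $X$ closed and connected, the class of $O\subset J^1X$ is orderable, and $j^1f\le j^1g$ if and only if $f\le g$.

In an orderable class,
$$R^s\Lambda\not\le\Lambda\qquad(s>0). \tag{2.1}$$
Otherwise $\Lambda\le R^\eta\Lambda\le R^s\Lambda\le\Lambda$ would give $R^\eta\Lambda=\Lambda$ for all small $\eta>0$.

## 3. Proofs of Theorems A and B

**Lemma 3.1.** *Let $A_t$, $0\le t\le T$, have speed $h_t$. Let $C_t\subset\Sigma$ be a non-increasing family of sets such that $\mathcal C=\{(t,x):x\in C_t\}$ is compact. If $h_t>0$ on $A_t\cap C_t$, then there is an isotopy $\tilde A_t$ of positive speed with*
$$\tilde A_0=A_0,\qquad \tilde A_t\cap C_t=A_t\cap C_t\quad\text{for all }t.$$

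*Proof.* The set $\{(t,x):x\in A_t,\ h_t(x)\le0\}$ is compact and disjoint from $\mathcal C$. So there is a compactly supported smooth $K\ge0$ on $[0,T]\times\Sigma$ that vanishes near $\mathcal C$ and satisfies $h_t+K_t>0$ on $A_t$.

Let $g_t$ be generated by $-K_t$, and put $\tilde A_t=g_t^{-1}A_t$. By (S), its speed is positive. If $x\in C_t$, then $x\in C_u$ for all $u\le t$, so $K_u$ vanishes near $x$ for these $u$. Hence $g_t$ fixes $C_t$ pointwise. ∎

**Proof of Theorem B.** Put $C_t=W[t,\mu]$. Since $R^tC_t\subset W$, rule (S) shows that $R^{-t}A_t$ has positive speed on $C_t$. Apply Lemma 3.1 to $R^{-t}A_t$ to obtain $\tilde A_t$.

The isotopy $R^t\tilde A_t$ starts at $\Lambda_0$ and has speed $>1$ everywhere. So it meets $\Lambda_1$ at some time $t$, which means that $\tilde A_t$ meets $L_t$. Since $L_t\subset C_t$, also $R^{-t}A_t$ meets $L_t$. Thus $A_t$ meets $\Lambda_1$. ∎

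**Proof of Theorem A.** *Step 1: a flow along the wall.* The map $(s,y)\mapsto R^{-s}y$ on $[0,\mu]\times\Lambda_1$ is an immersion. It is injective, because $R^{-s}y=R^{-s'}y'$ with $s>s'$ would give $y'\in\Lambda_1\cap L_{s-s'}$, where $H$ is both zero and positive. So it is an embedding.

Choose a smooth $k$ on $[0,\mu]$ that vanishes near $0$, satisfies $0\le k<m$ on $(0,\mu]$, and is positive on $[\varepsilon,\mu]$. Choose a compactly supported Hamiltonian $K$ with $K|_{L_s}=k(s)$ for $0\le s\le\mu$, and let $\rho^t$ be its flow.

If $\dot s=-k(s)$, then $L_{s(t)}$ has speed $K$. By (S), $\rho^tL_{s(0)}=L_{s(t)}$. Hence, for $t\geq0$, the set $\rho^tW[\varepsilon,\mu]$ lies in $W\setminus\Lambda_1$, where $H>K$.

Put $T=\int_\varepsilon^\mu ds/k(s)$, and let $\sigma:[0,T]\to[\varepsilon,\mu]$ solve $\dot\sigma=k(\sigma)$ with $\sigma(0)=\varepsilon$. Then $\rho^tL_{\sigma(t)}=L_\varepsilon$.

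*Step 2: localization.* Suppose that $\varphi^t\Lambda_0$ avoids $L_\varepsilon$ for $0\le t\le T$. Then $A_t=\rho^{-t}\varphi^t\Lambda_0$ is disjoint from $L_{\sigma(t)}$. By (S) and Step 1, $A_t$ has positive speed on $W[\varepsilon,\mu]$. Lemma 3.1, with $C_t=W[\varepsilon,\mu]$, gives an isotopy $\tilde A_t$ of positive speed from $\Lambda_0$ with $\tilde A_t\cap L_{\sigma(t)}=\emptyset$.

Put $\theta(s)=0$ on $[0,\varepsilon]$ and $\theta(s)=\sigma^{-1}(s)$ on $[\varepsilon,\mu]$. Since $\varepsilon<\ell$,
$$\tilde A_{\theta(s)}\cap L_s=\emptyset\qquad(0\le s\le\mu).$$
By compactness, this persists when $\theta$ is replaced by a uniformly close smooth non-decreasing function $[0,\mu]\to[0,T]$ vanishing at $0$. Then $R^s\tilde A_{\theta(s)}$ starts at $\Lambda_0$, has speed $\ge1$, and avoids $\Lambda_1$ for $0\le s\le\mu$. This contradicts strong interlinking.

So $\varphi^t\Lambda_0$ first meets $L_\varepsilon$ at a time at most $T$. Letting $k\to m$ uniformly on $[\varepsilon,\mu]$ gives the stated bound. The trajectory lies in $\{H>0\}$ because its endpoint does. ∎

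## 4. Scope and sharpness

### Strongly interlinked pairs

Part (1) below uses the order selector of [AA]. Part (2) uses the generating function method of [CN, CFP]. Together they cover Examples 2.2 and 2.3 of [EP].

**Proposition 4.1.** *A disjoint pair $(\Lambda_0,\Lambda_1)$ is strongly $\mu$-interlinked in each of the following cases.*

1. *$\Lambda_0\le\Lambda_1$ in an orderable class, and $\mu=\sup\{s:R^s\Lambda_0\le\Lambda_1\}$. For $(j^1u,O)$ with $u<0$, this is $\mu=-\max u$.*
2. *$\Lambda_1=O\subset J^1X$ with $X$ closed, $\Lambda_0$ is Legendrian isotopic to $O$, and the Reeb chords from $\Lambda_0$ to $O$ are non-degenerate and odd in number. Here $\mu$ is the length of the longest one.*

*Proof.* (1) By (O3), $\mu>0$. If $B_s$, $0\le s\le1$, is an isotopy from $\Lambda_1$ to $\Lambda_0$, then $R^{Ns}B_s$ has positive speed for large $N$. So $\Lambda_1\le R^N\Lambda_0$, and $\mu\le N$ by (2.1).

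Suppose $A_t$, $0\le t\le\mu$, starts at $\Lambda_0$, has speed $>1$ and avoids $\Lambda_1$. By (O2) and (O3), $R^{\mu+\eta}\Lambda_0\le A_\mu\le\Lambda_1$ for some $\eta>0$. This contradicts the definition of $\mu$. The formula for graphs follows from (O5).

(2) Suppose again that such an $A_t$ exists. By Chekanov's theorem [Ch], $A_t$ has a smooth family of generating functions $S_t:X\times\mathbb R^r\to\mathbb R$, equal outside a compact set to a fixed non-degenerate quadratic form on $\mathbb R^r$. Critical points of $S_t$ correspond to points of $A_t\cap\{p=0\}$. At such a point the critical value is $z$, and $\partial_tS_t$ is the speed.

Hence $\partial_tS_t+N|\nabla S_t|^2>1$ everywhere for large $N$. The flow $\Phi_t$ of $N\nabla S_t$ is complete and satisfies
$$S_0\circ\Phi_t^{-1}<S_t-t\qquad(t>0).$$
Since $A_t$ avoids $O$, zero is a regular value of every $S_t$. So a compactly supported isotopy $\Psi_t$ takes $E=\{S_0\le0\}$ to $\{S_t\le0\}$. Let $E'=\{S_0\le-N'\}$, with $N'>\mu$ so large that $S_t=S_0$ and $\Psi_t=\mathrm{id}$ on $E'$.

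Then $\Phi_t^{-1}\Psi_t$ is a homotopy of self-maps of $(E,E')$, from the identity to a map into $\{S_0<-\mu\}$. As $S_0$ has no critical values below $-\mu$, it follows that $H_*(E,E';\mathbb Z/2)=0$. But $E$ is obtained from $E'$ by attaching one cell for each chord, so the Euler characteristic of the pair is odd. This is a contradiction. ∎

In particular, let $u<0$ and let $O$ be a local attractor. Then $j^1u$ meets the basin as soon as $H>0$ on $\{p=0,\ \max u\le z<0\}$. This gives case $(a')$ of [JYZ, Theorem 1.9] without its convexity and subsolution hypotheses.

### Comparison with [EP]

In the setting of [EP], condition (iii) gives $L_s\subset\Sigma_+$ for small $s>0$. By (i), for $y\in\Lambda_1$ the function $s\mapsto H(R^{-s}y)$ is non-decreasing whenever $R^{-s}y\in\Sigma_+\cap\{H<\kappa_1\}$. So the backward Reeb orbit never returns to $M$, and (W) holds for every $\mu$.

**Proposition 4.2.** *Theorem 2.6 of [EP] holds for every interlinked pair, without robustness and without (ii).*

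*Proof.* For small $\varepsilon$, $L_\varepsilon$ lies in $\Sigma_+$ and in the basin. A compactly supported contactomorphism takes $(\Lambda_0,\Lambda_1)$ to $(\Lambda_0,L_\varepsilon)$. Its conformal factor is bounded above and away from zero, so the second pair is interlinked, with some constant $\mu'$.

By (i), $H\ge c:=\min(\kappa_1,\min_{L_\varepsilon}H)$ on the backward $H$-orbit of $L_\varepsilon$. Put $T=2\mu'/c$. Choose $F\ge c/2$ that equals $H$ near the compact set $\bigcup_{0\le t\le T}\varphi^{-t}L_\varepsilon$ and is constant outside a compact set. Then $F$ has a trajectory from $\Lambda_0$ to $L_\varepsilon$ of duration at most $T$. Followed backwards from its endpoint, it is a trajectory of $H$. ∎

### Sharpness of Theorem A

**Example 4.3 (the time bound).** In $J^1X$, take $\Lambda_0=j^1(-\mu)$, $\Lambda_1=O$ and $H=m(-z)$. Every trajectory from $\Lambda_0$ reaches $L_\varepsilon$ at time exactly $\int_\varepsilon^\mu ds/m(s)$.

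**Example 4.4 (one zero on the wall).** Let $u$ be a Morse function with $0$ as a regular value and exactly one critical point of negative value. Proposition 4.1(2) applies to $\Lambda_0=j^1u$. Put $H=-zf$, where $f\ge0$ vanishes exactly on $\Lambda_0$ and equals $1$ near $O$ and outside a compact set. Then $O$ is a local attractor, and $H>0$ on $W\setminus O$ except at one point. But $\Lambda_0$ is invariant, so it misses the basin.

**Example 4.5 (the basin hypothesis).** Cover $S^1$ by two closed arcs $J_0,J_1$. Choose disjoint open intervals $I_i\subset(-1,0)$ tending to $0$, and points $z_i\in I_i$.

There is a contactomorphism $G_i$, compactly supported in $\{z\in I_i\}\subset J^1S^1$, that maps the arc $\{q\in J_{i\bmod 2},\ p=0,\ z=z_i\}$ into $\{|p|>1\}$. To construct it, shrink the arc along its Legendrian circle towards a point, and then move that point. Together the $G_i$ define a contactomorphism $G$ of $\{z<0\}$.

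Let $\{\beta_j\}$ be a locally finite partition of unity on $(-\infty,0)$ with compact supports. Let $H_j$ be the Hamiltonian of the push-forward by $G$ of the vector field of $\beta_j(z)$. It equals $\beta_j(z)$ outside a compact set. If $c_j>0$ decrease fast enough, then $k=\sum c_j\beta_j$ and $H=\sum c_jH_j$ are bounded and extend smoothly by zero to $\{z\ge0\}$.

The Hamiltonian $H$ is complete and positive on $\{z<0\}$. Its trajectories from $j^1(-1)$ are $G(q,0,z(t))$, where $\dot z=k(z)$ and $z(t)\uparrow0$. Each visits $\{|p|>1\}$ at arbitrarily late times, so none converges to $O$.

## 5. Proof of Theorem C

Step 1 is an order-theoretic form of the subsolution argument of [JYZ]. Step 2 uses the covering trick of Eliashberg and Polterovich [ElP]. It is related to the non-degeneracy of the spectral distance [AA, N].

*Step 1.* We claim that for every $\eta>0$ and all large $t$,
$$R^{-\eta}\Lambda_1\le\varphi^t\Lambda_0\le R^\eta\Lambda_1. \tag{5.1}$$
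We prove the left inequality; the right one is symmetric. If $B^-=\Lambda_1$, it follows from (O1) and the invariance of $\Lambda_1$.

Otherwise let $B_s$ be the isotopy defining the barrier. For $s<1$ and $t>0$ we have $B_s\ll\varphi^tB_s$, because $H$ stays positive along trajectories. By (O4), there is $s_*<1$ with $R^{-\eta}\Lambda_1\le B_{s_*}$. By (O4) and compactness, there is a partition $0=s_0<\dots<s_j=s_*$ with $B_{s_{i+1}}\le\varphi^1B_{s_i}$ for all $i$. For $t\ge j$ we obtain
$$B_{s_*}\le\varphi^jB_0\le\varphi^tB_0\le\varphi^t\Lambda_0 .$$

*Step 2.* Suppose the first assertion of the theorem fails. Then some open set $V$ meeting $\Lambda_1$ is disjoint from $\varphi^t\Lambda_0$ for arbitrarily large $t$. Let $\mathcal S$ be the set of contactomorphisms $g$ such that $g\Lambda_1\le R^\eta\Lambda_1$ for all $\eta>0$. It contains every $g$ that preserves $\Lambda_1$.

The set $\mathcal S$ is closed under composition. Indeed, let $g,g'\in\mathcal S$ and $\eta>0$. For small $\eta'>0$, (O4) gives the middle inequality in
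$$gg'\Lambda_1\le gR^{\eta'}\Lambda_1\le R^\eta g\Lambda_1\le R^{2\eta}\Lambda_1 .$$

The set $\mathcal S$ also contains every $g$ supported in $V$. Given $\eta$, take $\eta'$ small, and take $A=\varphi^t\Lambda_0$ disjoint from $V$ and satisfying (5.1) for $\eta'$. Using (O4) for the first inequality,
$$g\Lambda_1\le R^\eta gR^{-\eta'}\Lambda_1\le R^\eta gA=R^\eta A\le R^{\eta+\eta'}\Lambda_1 .$$

Choose $K\ge0$ compactly supported in $V$ and positive at some point of $\Lambda_1$. Let $\psi^t$ be its flow. Isotopies of $\Lambda_1$ extend to contact isotopies preserving $\Lambda_1$, and $\Lambda_1$ is compact and connected. So there are contactomorphisms $h_1,\dots,h_r$ preserving $\Lambda_1$ such that the sets $h_i(\{K>0\})$ cover $\Lambda_1$.

Then $g_t=\prod_ih_i\psi^th_i^{-1}$ belongs to $\mathcal S$, and $g_t\Lambda_1$ has positive speed at $t=0$. Fix a small $t>0$, so that $\Lambda_1\ll g_t\Lambda_1$. By (O4), for small $\eta$,
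$$R^{2\eta}\Lambda_1\le g_t\Lambda_1\le R^\eta\Lambda_1 .$$
This contradicts (2.1).

*Step 3.* Under the additional hypotheses, in a jet neighbourhood of $\Lambda_1$ we have $H=-a(q)z+O(r^2)$, where $a>0$ and $r^2=|p|^2+z^2$. Thus
$$\dot z=-az+O(r^2),\qquad \dot p=-ap-z\,da+O(r^2),\qquad \dot q=O(r).$$
For small $\theta>0$, the function $z^2+\theta|p|^2$ decays exponentially near $\Lambda_1$. So a trajectory starting at small distance $r$ from $\Lambda_1$ has length $O(r)$ and converges to a point of $\Lambda_1$. Density now follows from the first assertion. ∎

## 6. Non-compact Legendrians and the Ising model

**Proposition 6.1.** *Let $H$ be complete on $J^1\mathbb R^n$, vanish on $O$ and satisfy (U). Suppose that one of the following holds.*

- *(a) $\Lambda_0$ is obtained from $j^1u$ by a compactly supported Legendrian isotopy avoiding $O$, where $\min u<0$ and $u>0$ outside a compact set.*
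- *(b) $\Lambda_0$ contains $j^1u$ outside a compact set, where $u$ is bounded and $\sup u<0$.*

*Then for every $\delta>0$ some forward trajectory from $\Lambda_0$ meets $\mathcal T_\delta$.*

*Proof.* Suppose that no forward trajectory from $\Lambda_0$ meets $\mathcal T_\delta$. For a compactly supported function $f$, let $\Gamma_f$ be the part of $j^1f$ over $\operatorname{supp}f$. It is compact, and $j^1f\subset\Gamma_f\cup O$.

*Truncation.* By (U), there is a bounded smooth function $k(z)$ that vanishes for $z\ge0$ and satisfies $0<k(z)\le H(q,0,z)$ for all $q$ and all $z<0$. Given $N>\varepsilon>0$, put
$$T=\int_{-N}^{-\varepsilon}\frac{dz}{k(z)} .$$
Given a compact set $\mathcal K$, put $\tilde H=\rho H+(1-\rho)k$, where $\rho$ is a compactly supported cutoff with values in $[0,1]$ and equal to $1$ near $\mathcal K$.

Identify opposite faces of a large cube in $\mathbb R^n$, so that $\tilde H$ becomes a Hamiltonian on $J^1\mathbb T^n$. Its flow $\tilde\varphi^t$ is complete, since $\tilde H=k(z)$ outside a compact set. It preserves $O$, and $H$-trajectories inside $\mathcal K$ are $\tilde H$-trajectories. Since $\tilde H\ge k$ on $\{p=0,\ z<0\}$, (O1) and (O2) give
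$$j^1(-N)\le A\ \Longrightarrow\ j^1(-\varepsilon)\le\tilde\varphi^TA. \tag{6.1}$$
The time $T$ depends neither on $\mathcal K$ nor on the cube.

Transfer $u$ to a function $\tilde u$ on the torus by interpolating to a constant near the boundary of the cube, away from the projection of $\mathcal K$. Use the constant $1$ in case (a) and $\sup u$ in case (b).

*Case (b).* Take $N=-\inf u$ and $0<2\varepsilon\le\min(\delta,-\sup u)$. Choose a compactly supported $f\le0$ with $\min f=-2\varepsilon$ and $|df|\le\delta$. The orbit of $j^1u\setminus\Lambda_0$ over the time interval $[0,T]$ is relatively compact. Translate $f$ so that $\Gamma_f$ misses it. Since $\Gamma_f\subset\mathcal T_\delta$, the set
$$\mathcal K=\bigcup_{0\le t\le T}\varphi^{-t}\Gamma_f$$
is then disjoint from $j^1u$. Truncate with this $\mathcal K$.

For $0\le t\le T$, the Legendrian $\tilde\varphi^{-t}j^1f$ lies in $\mathcal K\cup O$, so it avoids $j^1\tilde u$. Since $-N\le\tilde u\le f$, (O3) gives
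$$j^1(-N)\le j^1\tilde u\le\tilde\varphi^{-T}j^1f .$$
By (6.1) and (O5), $f\ge-\varepsilon$. This is a contradiction.

*Case (a).* Let $A_s$, $0\le s\le1$, be the given isotopy from $j^1u$ to $\Lambda_0$. Choose a closed ball $D\subset\mathbb R^n$ such that the isotopy takes place over $D$ and $u>0$ outside $D$. Decrease $\delta$ so that all $A_s$ avoid $\mathcal T_\delta$.

Let $\chi_0:\mathbb R^n\to[0,1]$ be compactly supported and equal to $1$ on $D$. Let $N_1$ bound the absolute value of the speed of $A_s$, and put $N=N_1-\min u$. Take $0<\varepsilon<\min(\delta,-\min u)$. This fixes $T$. Put
$$\mathcal K_1=\bigcup_{0\le t\le T}\varphi^t\,\Gamma_{-N\chi_0}.$$
Choose a compactly supported $\chi:\mathbb R^n\to[0,1]$ that equals $1$ near the projection of $\mathcal K_1$ and satisfies $\varepsilon|d\chi|\le\delta$. Truncate with
$$\mathcal K=\mathcal K_1\cup\bigcup_{0\le t\le T}\varphi^{-t}\,\Gamma_{-\varepsilon\chi}.$$
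The isotopy $A_s$ becomes an isotopy $\tilde A_s$ in $J^1\mathbb T^n$, from $j^1\tilde u$ to a Legendrian $\tilde\Lambda_0$.

Put $C=j^1(-N\chi_0)$. Translating $\tilde A_s$ fibrewise by the 1-jet of $-(1-s)N_1\chi_0$ gives an isotopy of non-negative speed. Hence
$$j^1(-N)\le C\le j^1(\tilde u-N_1\chi_0)\le\tilde\Lambda_0 .$$

Put $B=j^1(-\varepsilon\chi)\subset\mathcal T_\delta$. For $0\le t\le T$, the set $\tilde\varphi^{-t}B$ lies in $\varphi^{-t}\Gamma_{-\varepsilon\chi}\cup O$, so it misses $\tilde\Lambda_0$. Thus the concatenation of $\tilde A_s$ and $\tilde\varphi^t\tilde\Lambda_0$ avoids $B$. By compactness it also avoids $B'=j^1(-\varepsilon w)$, where $w=\chi+\eta(1-\chi)$ and $\eta>0$ is small.

The contactomorphism $(q,p,z)\mapsto(q,\,wp+z\,dw,\,wz)$ takes $j^1(-\varepsilon)$ to $B'$. It fixes $\tilde\varphi^TC\subset\mathcal K_1\cup O$ pointwise. Applying it to (6.1) with $A=C$ gives
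$$B'\le\tilde\varphi^TC\le\tilde\varphi^T\tilde\Lambda_0 .$$
By (O3), $B'\le j^1\tilde u$. By (O5), $\min u\ge-\varepsilon$, a contradiction. ∎

**Proof of Theorem D.** We write $(q,p,z)$ for the coordinates $(Q,P,Z)$ of [EP, §3.4]. Put $d=a-b$ and $\phi_\alpha(x)=\alpha^{-1}\log(2\cosh\alpha x)$, where $\alpha,\beta>0$. The curve $\Lambda_{a,\alpha}$ is parametrized by $x\in\mathbb R$ as
$$q=x-d\tanh\alpha x,\quad p=\tanh\alpha x-\tanh\beta q,\quad z=\phi_\alpha(x)-\tfrac d2\tanh^2\alpha x-\phi_\beta(q). \tag{6.2}$$
Call this curve $\Lambda^d$. For large $|q|$ it is a graph $j^1u_d$, and $u_d\to d/2$ as $|q|\to\infty$. Both statements are uniform for bounded $d$.

Choose $0<\varepsilon<\delta/2$, with $\varepsilon<|d|/2$ if $d<0$, and with $\varepsilon<(\beta^{-1}-\alpha^{-1})\log2$ if $d\ge0$. Put $U_r=\{|p|\le r,\ |z+\varepsilon|\le r\}$. By (U) and the bound on $dH$, for small $r$ we have $U_{2r}\subset\mathcal T_\delta\cap\{H>0\}$. It suffices to find a trajectory from $\Lambda^d$ to $U_r$.

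Let $H'=\gamma(p,z)H$, where $\gamma\ge0$ equals $1$ outside $U_r$ and vanishes only at $(0,-\varepsilon)$. This Hamiltonian is complete. Indeed, its vector field is bounded on $U_{2r}$, so in finite time a trajectory crosses between $U_r$ and the complement of $U_{2r}$ only finitely often. After the last crossing it either has bounded velocity or is an $H$-trajectory.

Until its first entry into $U_r$, an $H'$-trajectory is an $H$-trajectory. In the coordinate $z+\varepsilon$, the Hamiltonian $H'$ satisfies the hypotheses of Proposition 6.1. It remains to check (a) or (b) for $\Lambda^d$ in that coordinate.

If $d<0$, then $u_d+\varepsilon\to d/2+\varepsilon<0$, so (b) holds.

Now let $d\ge0$ and $\alpha>\beta$, and consider $\Lambda^e$ for $0\le e\le d$. On $\Lambda^e$, the equation $p=0$ reads
$$(\alpha-\beta)x+\beta e\tanh\alpha x=0 .$$
Its only solution is $x=0$, where $z=(\alpha^{-1}-\beta^{-1})\log2<-\varepsilon$. So every $\Lambda^e$ avoids $\{p=0,\ z=-\varepsilon\}$. Also, $\Lambda^0=j^1(\phi_\alpha-\phi_\beta)$ is a graph.

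For large $|q|$ we have $u_e+\varepsilon>0$ for all $e\in[0,d]$. In that region replace $u_e$ by $\theta u_e+(1-\theta)u_d$, where $\theta$ is a compactly supported cutoff equal to $1$ on a large interval. This makes the isotopy compactly supported, and (a) holds. ∎

For an admissible Hamiltonian of [EP], the comparison in Section 4 gives $H>0$ on $\{p=0,\ z<0\}$. Periodicity then gives (U), the bound on $dH$, and a tube $\mathcal T_\delta$ in the basin. So Theorem D applies to it.

**Example 6.2 (uniformity is needed).** Choose $\sigma:\mathbb R\to(-2,2)$ with $\sigma'>0$ and $\sigma(x)=x$ for $|x|\le1$. Put
$$w(q)=\frac{\eta}{\cosh(q/2)},\qquad f(q,z)=w(q)\,\sigma\!\left(\frac z{w(q)}\right),\qquad H=-p-f .$$
The equations of motion are $\dot q=1$, $\dot z=-f$ and $\dot p=-f_q-f_zp$, so $H$ is complete. The set $\{H=0\}$ is a separating surface containing $O$, and $\partial_zH<0$ everywhere. The neighbourhood $\{|z|<w(q)\}$ of $O$ is forward invariant because $w'/w\ge-1/2$. On it, $\dot z=-z$ and $\dot p=-p$, so it lies in the basin. Thus $H$ satisfies all the admissibility conditions of [EP] except those requiring periodicity.

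Take $a<b$ and $\alpha>\beta$. By convexity, $\phi_\alpha(q)\ge\phi_\alpha(x)-d\tanh^2\alpha x$ on the curve (6.2). Hence $z\le\phi_\alpha(q)-\phi_\beta(q)<0$ there. Since $z\to d/2<0$ at infinity, $\Lambda_{a,\alpha}\subset\{z\le-z_0\}$ for some $z_0>0$.

Along any trajectory, $z$ changes by at most $2\int_{\mathbb R}w=4\pi\eta$. If $4\pi\eta<z_0$, no trajectory from $\Lambda_{a,\alpha}$ converges to $O$.
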